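\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Edges and non-triangular faces of matchstick graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52C10. Secondary 05C10}
\keywords{matchstick graph, penny graph, triangular lattice, stability}

\begin{abstract}
We prove that a matchstick graph with $n$ vertices and $g$ bounded non-triangular faces has at most $3n-g-\sqrt{12(n-g)-3}$ edges. This strengthens the theorem of Lavoll\'ee and Swanepoel that settled Harborth's conjecture.
We find the maximum number of edges exactly for $g\leq 2\sqrt{n/3}-O(1)$, and show that in general it is $3n-g-\sqrt{12n-6g}+\Theta(g^2/n^{3/2})+O(1)$.
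We also prove that every matchstick graph on $n$ vertices with the largest possible number of edges lies on a triangular lattice.
\end{abstract}

\maketitle

\section{Introduction}
A matchstick graph is a plane graph whose edges are straight segments of length $1$.
Harborth \cite{lighter} conjectured that the largest number of edges of such a graph on $n$ vertices is $3n-\lceil\sqrt{12n-3}\,\rceil$.
He had earlier proved this for penny graphs, the contact graphs of packings of equal discs, and had shown that pieces of the triangular lattice attain this value for every $n$ \cite{harborth}.
Lavoll\'ee and Swanepoel \cite{LS1} proved that the number $e$ of edges of a matchstick graph is at most $3n-c\sqrt{n-1/4}$ with $c=3.3815\dots$. Their proof rests on the inequality
\[e\leq 3n-\sqrt{12n-3}+g,\]
where $g$ is the number of bounded non-triangular faces.
In \cite{LS2} they removed the term $+g$, and so proved the conjecture.

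Our main result says that each non-triangular face in fact costs about one edge.

\begin{theorem}\label{main}
Every matchstick graph with $n$ vertices, $e$ edges and $g$ bounded non-triangular faces satisfies
\[e\leq 3n-g-\sqrt{12(n-g)-3}.\]
\end{theorem}

A graph with $g\geq1$ has $n-g\geq 3$ (see Lemma~\ref{euler}), and then this bound is strictly smaller than $3n-\sqrt{12n-3}$.
Thus Theorem~\ref{main} contains the main theorems of \cite{LS1} and \cite{LS2}. Its proof uses neither of them, and needs no induction.

Let $E(n,g)$ be the largest number of edges of a matchstick graph with $n$ vertices and exactly $g$ bounded non-triangular faces.
An obvious construction is to delete $g$ edges from Harborth's example.
We determine how long this remains optimal.

\begin{theorem}\label{exact}
There is a constant $C$ such that
\[E(n,g)=3n-\lceil\sqrt{12n-3}\,\rceil-g\qquad\text{for all }0\leq g\leq 2\sqrt{n/3}-C.\]
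For infinitely many $n$, the left-hand side is larger when $g=\lfloor 2\sqrt{n/3}\rfloor$.
\end{theorem}

For larger $g$, graphs containing rhombi that are off the lattice do better.
The next theorem gives $E(n,g)$ up to an additive constant for $g=O(n^{3/4})$, and the exact order of the correction for larger $g$.

\begin{theorem}\label{asymptotic}
There are constants $c,C>0$ such that for all $0\leq g\leq n-C\sqrt n$,
\[c\,\frac{g^2}{n^{3/2}}-C\leq E(n,g)-\Bigl(3n-g-\sqrt{12n-6g}\Bigr)\leq C\,\frac{g^2}{n^{3/2}}+C.\]
\end{theorem}

When $g$ is close to $n$, the following explicit bound is better than Theorem~\ref{main}.

\begin{theorem}\label{many}
Every matchstick graph satisfies $e\leq 3n-g-1.57\sqrt n$.
\end{theorem}

By the Euler formula this gives $g\leq n-0.78\sqrt n+1$, so Theorem~\ref{asymptotic} covers all possible $g$, up to the value of $C$.
For triangle-free matchstick graphs it gives $e\leq 2n-0.78\sqrt n$, where Geh\'er, Pach, Swanepoel and T\'oth \cite{GPST} have the coefficient $\sqrt2/5=0.28\dots$.

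Heitmann and Radin \cite{HR} showed that penny graphs with the largest number of edges lie on a triangular lattice.
The proof of Theorem~\ref{main} extends this to matchstick graphs, and also yields a stability statement.

\begin{corollary}\label{extremal}
A matchstick graph with $n\geq3$ vertices and $3n-\lceil\sqrt{12n-3}\,\rceil$ edges consists of all vertices and edges of a triangular lattice that lie on or inside some cycle of the lattice.
In particular, it is a penny graph.
\end{corollary}

\begin{corollary}\label{stability}
If a matchstick graph has $e\geq 3n-\sqrt{12n}-k$, where $k\geq 1$, then $g=O(k)$, and all but $O(k^2)$ of its vertices lie on a single triangular lattice.
\end{corollary}

All implied constants are absolute.
Section~\ref{tools} introduces the notation and the tools, namely two isoperimetric inequalities and a sweep across the triangles and rhombi.
Section~\ref{proofs} contains the proofs.

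\section{Faces, classes and sweeps}\label{tools}
The \emph{length} $|F|$ of a face $F$ is the number of edges on its boundary, where an edge with $F$ on both sides counts twice.
A bounded face is \emph{triangular} if it has length $3$.
No edge fits inside a unit triangle.
So if a matchstick graph is disconnected, we can put its components in a row and join consecutive ones by new edges, without changing $n$, $g$ or the number of triangles.
As the case $n=1$ is trivial, from now on $G$ is a connected matchstick graph with $n\geq2$.

Bounded faces of length $3$ and $4$ are equilateral triangles and rhombi.
We call them \emph{tiles}, and denote their numbers by $t$ and $q$, respectively.
The other bounded faces are \emph{large}.
Let $b$ be the length of the \emph{outer walk}, which bounds the unbounded face, and put
\[S=\sum_{F\text{ large}}|F|,\qquad P=\sum_{F\text{ large}}(|F|-4),\qquad D=b+P,\qquad \Delta=D^2-6t.\]
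Note that $S\leq 5P$.

\begin{lemma}\label{euler}
We have $e=3n-g-(D+3)$, $\ 2n=t+2g+D+2$, and
\begin{equation}\label{key}
(D+3)^2=12(n-g)-3+\Delta.
\end{equation}
\end{lemma}
\begin{proof}
Summing the lengths of all faces gives $2e=D+3t+4g$, and the Euler formula reads $e=n-1+t+g$.
These imply the first two identities, and the second is equivalent to \eqref{key}.
\end{proof}

A \emph{class} $K$ is the vertex set of a regular hexagon $H_K$ inscribed in the unit circle. Each edge belongs to the class containing its direction.
Let $t_K$ be the number of triangles with sides in $K$, and $b_K$ the number of steps of the outer walk in $K$.
Let $y_K$ be the total number of steps in $K$ of the outer walk and the boundary walks of the large faces. Thus $\sum_K y_K=b+S$.

Let $\|\cdot\|_K$ be the norm with unit ball $H_K$.
Every Euclidean unit vector $u$ satisfies $\|u\|_K\leq1+\eta$, where $\eta=2/\sqrt3-1<1/6.46$.
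We write $u\wedge v$ for the determinant of $u$ and $v$.
The signed area of a closed polygon with steps $a_1,\dots,a_m$ is $A(a)=\frac12\sum_{i<j}a_i\wedge a_j$.

\begin{lemma}\label{iso}
A closed polygon with signed area $A$, Euclidean length $\ell$, and length $L$ in the norm $\|\cdot\|_K$ satisfies $4\pi A\leq \ell^2$ and $8\sqrt3A\leq L^2$.
\end{lemma}
\begin{proof}
For simple polygons the first inequality is classical.
The second is a case of Busemann's theorem \cite{busemann}: in a normed plane, the largest area for a given perimeter is attained by a multiple of the polar of the unit ball turned through $90^\circ$. Here this is a multiple of $H_K$.
After subdivision, any closed polygon splits into simple polygons and doubled segments. Signed areas and lengths add up, so the general case follows.
\end{proof}

Applying Lemma~\ref{iso} to the outer walk, we get for each class $K$ that
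\begin{equation}\label{area}
6t\leq 1.1027\,b^2\qquad\text{and}\qquad \sqrt{6t}\leq b+\eta(b-b_K).
\end{equation}
The first estimate is used in \cite{LS1}.
The second, and the idea of combining the two, come from \cite{LS2}.
The sweep that we now describe gives a third estimate, in which rhombi cost nothing.
It replaces the rhombus chains of \cite{GT,GPST}, and its potential is in the spirit of Glimm's interaction functional \cite{glimm}.

Choose the axes so that no class of an edge contains a vertical vector, and direct all edges to the right.
Guibas and Yao \cite{GY} showed that finitely many convex polygons with disjoint interiors can be ordered so that, whenever a vertical line meets the interiors of two of them, the lower one comes first.
We process the tiles in such an order, and maintain a set of edges, the \emph{front}, which is initially empty.
Call an edge \emph{free} if it lies on exactly one tile.
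To process a tile $T$, insert its free lower sides into the front one at a time, then replace all its lower sides by all its upper sides, and then delete its free upper sides one at a time.
The replacement is called a \emph{flip}, and the insertions and deletions are called \emph{events}.
There are at most $y_K$ events in class $K$.

Just before $T$ is processed, the front consists of the edges with a processed tile below and an unprocessed tile above.
On a generic vertical line, all processed tiles lie below all unprocessed ones.
So the line meets at most one edge of the front, and if it meets $T$, that edge is a lower side of $T$.
Hence at all times the edges of the front have non-overlapping projections on the horizontal axis, and the last front is empty.

List the vectors of the front from left to right as $u_1,\dots,u_m$.
A flip replaces consecutive terms according to one of the rules
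\[(u,v)\to(u+v),\qquad (u+v)\to(v,u),\qquad (u,v)\to(v,u),\]
where $u\wedge v>0$. The first two rules belong to triangles and the third to rhombi.
Give an edge \emph{weight} $2$ if it makes an angle of less than $30^\circ$ with the horizontal, and weight $1$ otherwise.
Flips preserve the total weight of each class in the front.

\begin{lemma}\label{sweep}
Let $B$ be an antisymmetric real function on pairs of unit vectors, such that $B(u+v,w)=B(u,w)+B(v,w)$ whenever $u,v,u+v$ are unit vectors.
Then the changes of $\Phi=\sum_{i<j}B(u_i,u_j)$ at the events add up to
\[\sum_{\text{triangles}}B(u,v)+2\sum_{\text{rhombi}}B(u,v),\]
where $u,v$ are the vectors in the flip of the tile.
\end{lemma}
\begin{proof}
A flip does not change the total contribution of the pairs involving an edge outside the tile.
So it lowers $\Phi$ by $B(u,v)$ for a triangle and by $2B(u,v)$ for a rhombus.
The first and last values of $\Phi$ are $0$.
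\end{proof}

\section{Proofs}\label{proofs}
We begin with an isoperimetric inequality for a single class.

\begin{lemma}\label{oneclass}
Each class $K$ that occurs in $G$ satisfies $y_K\geq2$ and $6t_K\leq y_K^2$.
\end{lemma}
\begin{proof}
An edge on no tile contributes $2$ to $y_K$.
An edge on a tile appears in some front, and as flips preserve weight, its class has both an insertion and a deletion. Thus $y_K\geq2$.

Label the three vectors of $K$ that point to the right by $-1,0,1$ in order of slope.
Let $B(u,v)=\frac2{\sqrt3}\,u\wedge v$ if $u,v\in K$, and $B(u,v)=0$ otherwise.
For vectors labelled $i$ and $j$ this is the sign of $j-i$.
By Lemma~\ref{sweep}, $t_K$ is at most the sum of the changes of $\Phi$ at the events in $K$.
Ignoring the other classes, we regard the front as a word in $-,0,+$. The flips that affect it are
\[{-}{+}\to0,\qquad 0\to{+}{-},\qquad {-}{+}\to{+}{-},\qquad {-}0\to0{-},\qquad 0{+}\to{+}0.\]
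Suppose that $0$ is inserted $m_1$ times and deleted $m_2$ times, and that there are $N$ other events in $K$, which we call \emph{signed}.
Preservation of weight gives $2|m_1-m_2|\leq N$.

Let $s$ be the sum of the word, and let $s_{\min}$ and $s_{\max}$ be the least and greatest sums of a prefix, the empty prefix included.
Inserting a $0$ raises $\Phi$ by at most $s-2s_{\min}$, and deleting a $0$ raises it by at most $2s_{\max}-s$.
Both quantities vanish for the empty word, are unchanged when a $0$ is inserted or deleted, and change by at most $1$ at a signed event.
Flips fix $s$ and decrease neither $s_{\min}$ nor $s_{\max}$.
Therefore inserting a $0$ raises $\Phi$ by at most the number of earlier signed events, and deleting a $0$ raises it by at most the number of later signed events.
If $i_j$ insertions and $d_j$ deletions of $0$ precede the $j$th signed event, the events at zeros thus contribute at most $\sum_j(m_1-i_j+d_j)$.

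Suppose that the $j$th signed event inserts or deletes a $+$. (The other case is symmetric.)
It raises $\Phi$ by at most the number $\nu_j$ of letters $-$ and $0$ in the word, and flips preserve this number.
Let $p_j$ and $p_j'$ be the numbers of earlier and later signed events with the opposite letter.
Counting from the start and from the end of the sweep, we get
\[\nu_j\leq i_j-d_j+p_j\qquad\text{and}\qquad\nu_j\leq (m_2-d_j)-(m_1-i_j)+p'_j.\]
Hence for each $0\leq h\leq N$,
\[t_K\leq\sum_{j}(\nu_j+m_1-i_j+d_j)\leq\sum_{j\leq h}(m_1+p_j)+\sum_{j>h}(m_2+p'_j).\]
If $h_+$ and $h_-$ of the first $h$ signed events have the letters $+$ and $-$, the first sum on the right is $m_1h_++m_1h_-+h_+h_-\leq (m_1+h)^2/3$.
Likewise, the second is at most $(m_2+N-h)^2/3$.
Choose $h$ so that $m_1+h$ and $m_2+N-h$ differ by at most $1$.
Their sum is at most $y_K$, so $6t_K\leq y_K^2+1$.
Equality is impossible modulo $3$.
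\end{proof}

\begin{lemma}\label{triangles}
We have $\sqrt{6t}\leq b+\frac5{32}S\leq D-\frac7{32}P$.
\end{lemma}
\begin{proof}
The second inequality follows from $S\leq5P$.
Write $\sqrt{6t}=b+\delta$, and suppose that $S<6.4\delta$. Then $\delta>0$.
By \eqref{area}, $\delta\leq0.0501b$, and $b_K\leq b-6.46\delta$ for every $K$.
So each $y_K$ is at most $b_K+S\leq b-0.06\delta$, while $\sum y_K\leq b+6.4\delta$.
By Lemma~\ref{oneclass} and convexity,
\[(b+\delta)^2\leq\sum_K y_K^2\leq(b-0.06\delta)^2+(6.46\delta)^2.\]
This gives $2.12b\leq40.74\delta\leq2.05b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{triangles} gives $\Delta\geq0$. Now apply Lemma~\ref{euler}.
\end{proof}

\begin{lemma}\label{gap}
If all edges of $G$ are in one class, then $\Delta\geq12g$. Otherwise $\Delta\geq12$.
\end{lemma}
\begin{proof}
In the first case $G$ is a subgraph of a triangular lattice.
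Each bounded non-triangular face then covers at least two lattice triangles, so $6(t+2g)\leq b^2$ by Lemma~\ref{iso}.

In the second case it suffices to show that $\Delta>7$, because \eqref{key} implies that $\Delta\equiv0,3,4$ or $7\pmod{12}$.
If $P=0$, then $\sum y_K=D$, and Lemma~\ref{oneclass} gives $D\geq4$ and $6t\leq(D-2)^2+4$. Thus $\Delta\geq8$.
If $P\geq1$, then $b\geq4$ and $D\geq5$.
For $D\leq16$, \eqref{area} gives $\Delta\geq D^2-1.1027(D-1)^2$. This concave function of $D$ exceeds $7$ at both $5$ and $16$.
For $D\geq17$, Lemma~\ref{triangles} gives $\Delta\geq D^2-(D-\frac7{32})^2>7$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{extremal}]
The graph has the largest possible number of edges, so it is connected.
By Lemma~\ref{euler}, $D+3+g=\lceil\sqrt{12n-3}\,\rceil$, hence
\begin{equation}\label{ext}
(D+2+g)^2<12n-3=(D+3)^2+12g-\Delta.
\end{equation}
If $g\geq1$, then $D\geq3$, so $(D+2+g)^2\geq(D+3)^2+12(g-1)$.
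Then $\Delta<12$, contrary to Lemma~\ref{gap}.
Thus $g=0$, and \eqref{ext} becomes $\Delta<2D+5$.

Suppose that a cut vertex splits $G$ into $G_1$ and $G_2$, with parameters $D_i\geq2$ and $\Delta_i\geq 0$.
Then $D=D_1+D_2$ and $\Delta=\Delta_1+\Delta_2+2D_1D_2$, and $\Delta_i=4$ if $D_i=2$.
According as none, one or both of the $D_i$ equal $2$, we get $\Delta\geq6(D-3)$ with $D\geq6$, or $\Delta\geq4D-4$ with $D\geq5$, or $\Delta=16$ with $D=4$.
Each contradicts $\Delta<2D+5$.

So $G$ is $2$-connected, and is a triangulation of a simple polygon by unit triangles.
Triangles sharing an edge lie on the same lattice, hence they all do.
By maximality, any two vertices at distance $1$ are adjacent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stability}]
By Lemma~\ref{euler}, $D+g\leq\sqrt{12n}+k$, so we may assume that $k\leq\sqrt n$ and that $n$ is large.
Then $t=2n-O(\sqrt n)$ and $\sqrt{6t}=\sqrt{12n}-O(1)$.
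It follows that $g+(D-\sqrt{6t})=O(k)$, and by Lemma~\ref{triangles} each of $g$, $S$ and $D-\sqrt{6t}$ is $O(k)$.

Group the triangles into maximal sets connected through common edges, of sizes $t_1\geq t_2\geq\cdots$.
Each group lies on a lattice, so its outer walk has length at least $\sqrt{6t_j}$ by Lemma~\ref{iso}.
Each edge of such a walk has a non-triangular or unbounded face on its other side.
Hence $\sum\sqrt{6t_j}\leq b+S+4q\leq\sqrt{6t}+O(k)$.
Since $t\leq\sqrt{t_1}\sum\sqrt{t_j}$, we get $\sqrt{t_1}\geq\sqrt t-O(k)$.
Thus $\sum_{j\geq2}\sqrt{t_j}=O(k)$, and $t-t_1=O(k^2)$.
By Lemma~\ref{euler}, the first group has at least $\frac12(t_1+\sqrt{6t_1})$ vertices, while $n\leq\frac12(t+\sqrt{6t})+O(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Let $\psi$ be the $60^\circ$-periodic function with $\psi(0)=0$ and $\psi(\alpha)=2\sin(30^\circ-\alpha)$ for $0<\alpha<60^\circ$.
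It is odd, $|\psi|\leq1$, and
\begin{equation}\label{psi}
\psi(\alpha)\cos\alpha+2\sin\alpha\geq1\qquad(0<\alpha<180^\circ).
\end{equation}
Indeed, the left-hand side is symmetric about $90^\circ$ and at least $\sqrt3$ on $[60^\circ,90^\circ]$. On $(0,60^\circ)$ it is at least $2\sin(30^\circ-\alpha)\cos\alpha+2\cos(30^\circ-\alpha)\sin\alpha=1$.

Sweep with a generic unit vector $\theta$ as the horizontal direction, and let
\[B(u,v)=\langle u,\theta\rangle\langle v,\theta\rangle\psi(\alpha),\]
where $\alpha$ is the angle from $u$ to $v$.
Lemma~\ref{sweep} applies, because $\psi(\alpha)$ depends only on the classes of $u$ and $v$.
Triangles contribute $0$.
For a rhombus with an angle $\alpha$, the value of $2B(u,v)$ is the same for all four pairs of consecutive steps of its anticlockwise boundary, and its mean over $\theta$ is $\psi(\alpha)\cos\alpha$.

Call $|\langle u,\theta\rangle|$ the width of $u$. Let $b_\theta$ and $S_\theta$ be the total widths of the steps counted by $b$ and by $S$.
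An event changes $\Phi$ by at most the width of its edge times the total width of the rest of the front.
The latter is at most $b_\theta/2$.
Since flips preserve width, it is also at most the total width of the earlier events, and at most that of the later events.
So the events contribute at most
\[\int_0^{b_\theta+S_\theta}\min\{s,\ b_\theta+S_\theta-s,\ b_\theta/2\}\,ds=\tfrac14b_\theta^2+\tfrac12b_\theta S_\theta.\]
For unit vectors $u,v$, the mean of $|\langle u,\theta\rangle\langle v,\theta\rangle|$ is at most $1/2$.
Averaging over $\theta$ therefore gives $\sum\psi(\alpha)\cos\alpha\leq b^2/8+bS/4$, where the sum is over the rhombi.
Lemma~\ref{iso} gives $\sum\sin\alpha+\frac{\sqrt3}4t\leq b^2/(4\pi)$.
By \eqref{psi} and $S\leq5(D-b)$,
\[q+\tfrac{\sqrt3}2t\leq\Bigl(\frac18+\frac1{2\pi}\Bigr)b^2+\frac54b(D-b)\leq0.405D^2.\]
As $g\leq q+D$, Lemma~\ref{euler} gives $n\leq0.405D^2+\frac32D+1\leq0.405(D+3)^2$.
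Thus $D+3\geq1.57\sqrt n$.
\end{proof}

For Theorems~\ref{exact} and \ref{asymptotic} we round all edges relative to one class.
Let $\rho_K(u)=u$ for $u\in K$. For any other unit vector $u$, let $\rho_K(u)$ be the midpoint of the side of $H_K$ met by the ray through $u$.
The map $\rho_K$ commutes with rotation through $60^\circ$, so it sums to zero around every tile.
Also, $\|\rho_K(u)\|_K=1$, and
\begin{equation}\label{fat}
u\wedge\rho_K(v)\geq\sqrt3/4\qquad\text{if $u\in K$ and $u\wedge v>0$.}
\end{equation}

\begin{lemma}\label{dominant}
There is a class $K$ for which $r=b-b_K+S$ is $O(\Delta/D)$, and only $O(r^2)$ tiles have no side in $K$.
\end{lemma}
\begin{proof}
Put $\tau=\sqrt{6t}$ and $Y=b+S$. Then $D-\tau\leq\Delta/D$, so by Lemma~\ref{triangles} both $S$ and $Y-\tau$ are $O(\Delta/D)$.
Choose $K$ with $y_K$ largest.
By Lemma~\ref{oneclass}, $y_K\geq\tau^2/Y\geq2\tau-Y$.
Hence $b-b_K\leq Y-y_K\leq2(Y-\tau)$, which proves the first assertion.

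Let $B(u,v)=0$ if $u$ or $v$ is in $K$. Otherwise let $B(u,v)=u\wedge\rho_{J}(v)$, where $J$ is the class of $u$.
This last expression is an odd function of the angle from $u$ to $v$, and is linear in $u\in J$, so Lemma~\ref{sweep} applies.
By \eqref{fat}, each tile with no side in $K$ contributes at least $\sqrt3/4$, and the other tiles contribute $0$.
There are at most $r$ events outside $K$.
So the edges of a front that are outside $K$ have total weight at most $2r$, and the events contribute at most $2r^2$.
\end{proof}

Fix this class $K$, drop it from the notation $H$, $\rho$, $\|\cdot\|$, and put $x=b-b_K$.
For $\mu\in\{0,1,2\}$, let $z_\mu(u)=u$ if $u\in K$, and $z_\mu(u)=\mu\rho(u)$ otherwise.
We traverse each bounded face with the face on the left, and the outer walk anticlockwise.
Let $\beta_\mu(F)$ be the sum of $z_\mu$ around $F$, the analogue of the Burgers vector of a crystal dislocation.
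It vanishes for tiles, so
\begin{equation}\label{stokes}
\sum_{F\text{ large}}\beta_\mu(F)=\sum_{u\text{ in the outer walk}}z_\mu(u).
\end{equation}

\begin{lemma}\label{rounded}
Let $L_\mu=b+(\mu-1)x+\sum_{F\text{ large}}\|\beta_\mu(F)\|$. Then
\[6(t+\mu g)\leq L_\mu^2+O(r^2).\]
\end{lemma}
\begin{proof}
Suppose that a closed polygon has steps $a_j$ with midpoints $m_j$, and that $\sum\varepsilon_j=0$. Expanding the definition of $A$ gives
\begin{equation}\label{expand}
A(a+\varepsilon)=A(a)+\sum_j m_j\wedge\varepsilon_j+A(\varepsilon).
\end{equation}
For a closed walk in $G$, take $\varepsilon_j=z_\mu(a_j)-a_j$ and write $M=\sum m_j\wedge\varepsilon_j$.

Apply \eqref{expand} to each tile.
If the tile has a side in $K$, then $A(\varepsilon)=0$. Moreover, by \eqref{fat}, $A(a+\varepsilon)$ is at least $\sqrt3/4$ for a triangle and at least $\mu\sqrt3/4$ for a rhombus.
For each of the $O(r^2)$ other tiles, $A(\varepsilon)$ and $A(a+\varepsilon)$ are $O(1)$. There are at most $r$ large faces.
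Both $A$ and $M$, summed over all bounded faces, give their values $A_0$ and $M_0$ on the outer walk. Therefore
\begin{equation}\label{sumtiles}
\tfrac{\sqrt3}4(t+\mu g)\leq A_0+M_0-\sum_{F\text{ large}}M(F)+O(r^2).
\end{equation}

If $p$ is a vertex of a large face $F$, then $M(F)=p\wedge\beta_\mu(F)+O(|F|^2)$.
Since $p$ is in the convex hull of the outer walk, some vertex $p_F$ of that walk satisfies $p_F\wedge\beta_\mu(F)\leq p\wedge\beta_\mu(F)$.
For each large $F$, insert into the outer walk at $p_F$ a step with $a_j=0$ and $\varepsilon_j=-\beta_\mu(F)$.
The resulting sequence has $\sum|\varepsilon_j|=O(r)$, and $\sum\varepsilon_j=0$ by \eqref{stokes}.
By \eqref{expand}, the right-hand side of \eqref{sumtiles} is at most $A(a+\varepsilon)+O(r^2)$ for this sequence.
The closed polygon $a+\varepsilon$ has length $L_\mu$ in the norm $\|\cdot\|$, and Lemma~\ref{iso} completes the proof.
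\end{proof}

\begin{lemma}\label{burgers}
Let $u_1,\dots,u_i$ be unit vectors with sum zero, where $i\geq5$, and let $\beta=\sum\rho(u_j)$.
\begin{enumerate}
\item[(a)] We have $\|\beta\|\leq i-4$.
\item[(b)] If $i=5$, exactly two of the $u_j$ are in $K$, and their sum $w$ has $\|w\|=2$, then $\|\beta\|\leq1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $(1,0)\in K$, and let $\lambda$ be $2/\sqrt3$ times the second coordinate.
By symmetry it suffices to bound $\sigma=\lambda(\beta)$.
Each term $\lambda(\rho(u_j))$ is $0$, $\pm\frac12$ or $\pm1$.
Suppose that $h$ terms equal $\pm\frac12$, so that $\sigma-h/2$ is an integer.
The differences $\lambda(\rho(u_j))-\lambda(u_j)$ add up to $\sigma$.
Such a difference is less than $\frac12$ for a term $\pm\frac12$, at most $\eta$ for a term $-1$, and at most $0$ otherwise.
Thus $\sigma\leq(i-1)/2$, which suffices for $i\geq7$.

Let $i\leq6$, and suppose that $\sigma\geq i-\frac72$.
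Since $6\eta<1$, we have $\sigma\leq h/2$, so $h\geq2i-7\geq3$.
If no term is $-1$, then $\sigma\leq h/2-1$. This forces $i=5$, with terms $\frac12,\frac12,\frac12,\frac12,-\frac12$.
If some term is $-1$, then $\sigma\leq i-2-h/2$. This forces $i=5$, with terms $\frac12,\frac12,\frac12,1,-1$.
In both cases four of the vectors, say $u_1,\dots,u_4$, lie in the open upper half-plane, and their sum $v=-u_5$ is a unit vector.

Three unit vectors in an open half-plane have a sum of length greater than $1$, as one sees by projecting onto the middle one.
So $v$ makes an angle greater than $60^\circ$ with each of $u_1,\dots,u_4$.
As $v$ lies between two of them, its argument is in $(60^\circ,120^\circ)$, and none of theirs is in $[60^\circ,120^\circ]$.
Then $\sigma=4\cdot\frac12-1=1$, a contradiction.

(b) Let $R$ be the rotation through $120^\circ$.
Turning all five vectors slightly, in one sense or the other, changes $\beta$ into $\beta_\pm=\beta+\frac12R^{\pm1}w$.
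These points lie in the lattice generated by the midpoints of the sides of $H$, and by (a) each is $0$ or one of the midpoints.
Now $|w|\in\{\sqrt3,2\}$, and $\beta_+-\beta_-$ is perpendicular to $w$ and has length $\frac{\sqrt3}2|w|$.
So both points are midpoints, of length $\sqrt3/2$.
Hence $\beta_++\beta_-=2\beta-w/2$ is parallel to $w$ and has squared length $3-\frac34|w|^2$.

If $|w|=2$, then $\beta=w/4$, as required.
If $|w|=\sqrt3$, then $\beta\in\{0,w/2\}$.
Each of the three vectors $u_j\notin K$ satisfies $|w+u_j|\leq2$, so $\langle u_j,w\rangle\leq0$, and then $\langle\rho(u_j),w\rangle\leq-\frac34$.
Thus $\langle\beta,w\rangle\leq\frac34$, and $\beta=0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{asymptotic}]
We claim that $\Delta\geq6g-O(g^2/n)$.
We may assume that $\Delta<6g$. Since $D+3\geq1.57\sqrt n$ and $D\geq2$, Lemma~\ref{dominant} then gives $r=O(g/\sqrt n)$.
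By Lemma~\ref{burgers}(a), $L_1\leq D$, and the claim follows from Lemma~\ref{rounded}.
By \eqref{key}, $(D+3)^2\geq12n-6g-O(1+g^2/n)$.
As $g<n$, this gives $D+3\geq\sqrt{12n-6g}-O(1+g^2/n^{3/2})$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{exact}]
By Lemma~\ref{euler} we have to show that $\Delta\geq12g$. Suppose that $\Delta<12g$.
By Lemma~\ref{gap}, some edge is outside $K$.
Theorem~\ref{main} gives $D\geq\sqrt{12n}-O(1)$, so $r=O(1)$ and $12g\leq4D-12C+O(1)$, with implied constants independent of $C$.

Take $C$ large. Then $\sqrt{6t}\leq D-2$ would give $\Delta\geq4D-4>12g$.
In the same way, by Lemma~\ref{rounded}, each of $L_0\leq D-2$, $L_1\leq D-1$ and $L_2\leq D-1$ would give $\Delta>12g$.
Using \eqref{area} and the fact that $L_0$ is an integer, we conclude that
\begin{equation}\label{four}
\eta x>P-2,\qquad L_0\geq D-1,\qquad L_1>D-1,\qquad L_2>D-1.
\end{equation}

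In any closed walk, the steps outside $K$ add up to a vector of the lattice generated by $K$.
A unit vector outside $K$ is not in this lattice.
Two such vectors cannot add up to a non-zero lattice vector: a non-zero lattice vector of length at most $2$ is a sum of two vectors of $K$, and is a sum of two unit vectors in only one way.
Hence $x\neq1$, and if $x=2$ then $\sum\beta_0(F)=0$ by \eqref{stokes}.
Also, a face with $\beta_0(F)\neq0$ has at most $|F|-3$ steps in $K$, so that $\|\beta_0(F)\|\leq|F|-3$.
If there are $N$ such faces, then $L_0\leq D-x+N$.
By \eqref{four}, $x\leq N+1\leq P+1$ and $\eta(P+1)>P-2$. Thus $P\leq2$.

Suppose that $x=0$, so that $P\leq1$ by \eqref{four}.
If $P=0$, then $y_J=0$ for all $J\neq K$, contrary to Lemma~\ref{oneclass}.
If $P=1$, then \eqref{stokes} gives $L_2=b=D-1$, contrary to \eqref{four}.

So $x\geq2$ and $N\geq1$.
If $N=1$, then $x=2$ and $\sum\beta_0(F)=0$, which is impossible.
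Therefore $N=P=2$, the large faces are two pentagons $F_1$ and $F_2$, and $x\in\{2,3\}$.
By \eqref{four}, $\|\beta_0(F_1)\|+\|\beta_0(F_2)\|\geq x+1$.
These two norms are integers not exceeding $2$, and they are equal if $x=2$. So both equal $2$.
Now Lemma~\ref{burgers}(b) applies to both pentagons and gives $L_1\leq b+1=D-1$, contrary to \eqref{four}.
\end{proof}

Our constructions use the following operation.
Let $v$ be a unit vector, and let $\Gamma$ be an infinite polygonal line that meets every line parallel to $v$ exactly once.
Suppose that $\Gamma$ meets the union of $G$ and its bounded faces precisely in a path of $G$ with $m$ edges.
To \emph{pull by $v$} along this path, translate by $v$ a copy of the path, together with everything on the side of $\Gamma$ to which $v$ points, and join each vertex of the path to its copy.
This preserves all bounded faces, adds $m$ rhombi and $m+1$ vertices, and increases $D$ by $2$.
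The same $\Gamma$ can then be used again.
Note also that adding the short diagonal of a $60^\circ$ rhombus does not change $D$.

\begin{proof}[Proof of the remaining assertions of Theorem~\ref{exact}]
Let $n\geq48$, and take Harborth's graph with $3n-\lceil\sqrt{12n-3}\,\rceil$ edges.
By Corollary~\ref{extremal} and Lemma~\ref{euler}, it has $3n-3-2b\geq2n$ edges that lie on two triangles.
Each shares a triangle with four other edges, so we can greedily choose at least $2n/5$ of them with no two on a common triangle.
Deleting $g$ of these shows that
\begin{equation}\label{lattice}
E(n,g)\geq3n-\lceil\sqrt{12n-3}\,\rceil-g\qquad(n\geq48,\ g\leq2n/5).
\end{equation}

Next take a regular lattice hexagon of side $k\geq1$ with a horizontal long diagonal.
Replace one edge of the diagonal by the other two sides of a triangle on it, and pull vertically along the resulting path.
We get $n=3k^2+5k+3$, $g=2k+1=\lfloor2\sqrt{n/3}\rfloor$, $t=6k^2$ and $D=6k+2$.
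Thus $\Delta=24k+4<12g$, and $e>3n-\sqrt{12n-3}-g$ by Lemma~\ref{euler}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{asymptotic}]
Write $u_\phi$ for the unit vector with argument $\phi$ degrees.
For positive integers $a,s$, take the triangulated lattice hexagon with two horizontal sides of length $a+s$ and four sides of length $a$.
It has $6a^2+4as$ triangles and $D=6a+2s$.
Let $p$ and $p'$ be its leftmost and rightmost corners. We enlarge it in three steps.

First, pull $s$ times by $u_{170}$ along the path with $4a+s$ edges that runs straight from the bottom left corner to $p$, then to $p'$, and then to the top right corner.
Here the path is extended to $\Gamma$ by rays perpendicular to $u_{170}$. In the later steps we use horizontal rays.

Second, consider the path that runs straight from $p+su_{170}$ to $p$, and then to $p'$.
Pull along it by $u_{60}$, and then again by $u_{50}$.
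This creates two rows of $2a+2s$ rhombi.
The first $s$ rhombi of the lower row and the last $2a+s$ of the upper row have an angle of $60^\circ$, and we add their short diagonals.
There is now a path $Z$ with $4a+4s+2$ edges from the leftmost vertex to the rightmost one. Its steps are $(u_{50},u_{-70})$ repeated $s$ times, then $u_{50}$, then $(u_{60},u_{-60})$ repeated $2a+s$ times, and finally $u_{60}$.

Third, choose unit vectors $v_1,\dots,v_{2s}$ with strictly increasing arguments in $(60^\circ,90^\circ)$.
For $j=1,\dots,2s$, pull by $v_j$ along the path consisting of $Z$ followed by the steps $v_1,\dots,v_{j-1}$. This path again joins the leftmost and rightmost vertices.

The resulting graph has $6a^2+4as+4a+4s$ triangles, and its other parameters are
\begin{gather*}
D'=6a+8s+4,\qquad g'=12as+11s^2+2a+5s,\\
n'-g'=3a^2+2as+5a+6s+3.
\end{gather*}
It lies above the line through the bottom side of the hexagon, which has not moved.

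By \eqref{lattice} we may assume that both $g$ and $n-g$ exceed a large constant times $\sqrt n$.
Choose real $\alpha,\sigma>0$ with
\[3\alpha^2+2\alpha\sigma=n-g,\qquad 12\alpha\sigma+11\sigma^2=g.\]
This is possible because the ratio of the left-hand sides takes all positive values.
Then $\alpha+\sigma=\Theta(\sqrt n)$ and $\alpha,\sigma\geq5$.
With $a=\lfloor\alpha\rfloor-4$ and $s=\lfloor\sigma\rfloor-4$, we have $g'\leq g$ and
\[g-g'+a+s\leq n-n'=O(\sqrt n).\]
Add the missing $n-n'$ vertices in rows below the bottom side, each row being the translate of the previous one by $u_{-60}$, and the last possibly incomplete.
Join each new vertex to its neighbours in its row and to its counterpart in the previous row.
If there are $m$ rows, then $m=O(1)$, $D$ increases by $2m$, and we obtain $n-n'-m\geq g-g'$ new $60^\circ$ rhombi.
Add the short diagonals of all but $g-g'$ of them.

We now have $n$ vertices, $g$ non-triangular faces, and $D=6\alpha+8\sigma+O(1)$.
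Since $12n-6g=(6\alpha+8\sigma)^2+2\sigma^2$, it follows that
\[\sqrt{12n-6g}-D\geq\frac{\sigma^2}{\sqrt{12n}}-O(1).\]
Finally, $g\leq2\sigma(6\alpha+8\sigma)\leq2\sigma\sqrt{12n}$, so $\sigma^2\geq g^2/(48n)$, and Lemma~\ref{euler} gives the result.
\end{proof}

\begin{remark}
Theorem~\ref{asymptotic} shows that the formula $E(n,g)=3n-g-\sqrt{12n-6g}+O(1)$ holds precisely as long as $g=O(n^{3/4})$.
When $g$ is proportional to $n$, our results determine $3n-g-E(n,g)$ only up to a constant factor.
We have not found the exact coefficient of $\sqrt n$ in that range, which includes the triangle-free problem of \cite{GPST}.
\end{remark}

\end{document}
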